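\documentclass[10pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Claim}[Thm]{Claim}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\Cs}{C^{\ast}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Ea}{\mathcal{E}_{\alpha}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{On the Simplicity of the $\Cs$-algebra of a Pure Group Endomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\alpha$ be a pure injective endomorphism of a nontrivial discrete
amenable group, with image of finite index. We give a short proof, directly
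from the defining relations, of Hirshberg's theorem that the associated
$\Cs$-algebra is simple. A single sequence of isometries compresses every
element of the algebra to a scalar in the limit. Hence there is a largest
proper ideal, and this ideal is automatically gauge invariant. No normality or
countability assumption is needed.
\end{abstract}

{\par\narrower\noindent 2020 Mathematics Subject Classification: 46L05, 46L55\par}

\section{Introduction}

An injective endomorphism $\alpha$ of a discrete group $G$ induces an isometry
of $l^2(G)$. When $\alpha(G)$ has finite index, the relations between this
isometry and the left translations define a universal $\Cs$-algebra $\Ea$. It
was introduced by Hirshberg (\cite{hirshberg}), whose main theorem says that
$\Ea$ is simple if $G$ is amenable and the subgroups $\alpha^n(G)$ are normal
and have trivial intersection. His proof identifies the gauge invariant
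subalgebra with the crossed product of an action of $G$ on a Cantor set, and
finds sufficiently many aperiodic points in that set by a measure theoretic
argument.

Cuntz and Vershik (\cite{cv}, Theorem 2.6) gave a shorter proof for countable
abelian groups, which also yields pure infiniteness. Arguments of the same type,
due to Stammeier (\cite{stammeier}, Theorem 3.26) and Vieira (\cite{vieira},
Theorem 4.7), cover countable amenable groups without the normality assumption.
These proofs have two main steps. First, a crossed product description provides
a faithful expectation onto an abelian subalgebra. Then, for each positive
element of a dense subalgebra, one constructs projections which annihilate its
off-diagonal terms and retain the norm of its diagonal part. One can also
approach $\Ea$ through general simplicity criteria for Cuntz--Pimsner algebras
(\cite{schweizer}, \cite{et}) or groupoid algebras (cf.\ \cite{ep}); the
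analysis then lies in the proof of the criterion.

The proof given here needs neither of those two steps, and uses no simplicity
criterion. We show by a short computation that $\Ea$ has a largest proper ideal.
Every automorphism preserves such an ideal, so only gauge invariant ideals have
to be excluded, and that is easy. Our contribution is this argument, rather than
the statement; the sources of its ingredients are given in
Remark~\ref{sources}. Beyond elementary $\Cs$-algebra theory we use one fact:
\emph{if $G$ is amenable, then the state $tr$ on the full group algebra
$\Cs(G)$ which vanishes on $G\setminus\{1\}$ is faithful} (\cite{bo},
Proposition 2.5.3 and Theorem 2.6.8).

\begin{Def}
An injective endomorphism $\alpha$ of $G$ is \underline{\textbf{pure}} if no
element other than $1$ lies in $\alpha^n(G)$ for every $n$.
\end{Def}

\textbf{In what follows, $G\neq\{1\}$, and $\alpha$ is injective with image of
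finite index.} The trivial group gives $\Ea=C(\T)$, and is tacitly excluded in
\cite{hirshberg} as well.

Fix a set $R$ of representatives for the left cosets of $\alpha(G)$. By
definition, $\Ea$ is the universal unital $\Cs$-algebra generated by a unitary
representation $x\mapsto\delta_x$ of $G$ and an isometry $S$ such that
\begin{enumerate}
\item $S\delta_x=\delta_{\alpha(x)}S$ for all $x\in G$,
\item $S^*\delta_xS=0$ for all $x\in G\setminus\alpha(G)$,
\item $\sum_{r\in R}\delta_rSS^*\delta_r^*=1$.
\end{enumerate}
The gauge action $\gamma$ of $\T$ on $\Ea$ is determined by $\gamma_t(S)=tS$ and
$\gamma_t(\delta_x)=\delta_x$. Ideals are always closed and two-sided.

\begin{Rmk}
The operators $\xi_y\mapsto\xi_{xy}$ and $\xi_y\mapsto\xi_{\alpha(y)}$, where
$(\xi_y)$ is the standard basis of $l^2(G)$, satisfy (1)--(3). Thus
$\Ea\neq0$, and whenever $\Ea$ is simple it is isomorphic to the $\Cs$-algebra
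which they generate.
\end{Rmk}

\section{The $\gamma$-Invariant Ideals}

A \emph{word} is a finite product of the letters $S$, $S^*$ and $\delta_x$,
$x\in G$. Its \emph{degree} is the number of letters $S$ minus the number of
letters $S^*$. The words span a dense subalgebra of $\Ea$. Let $\B$ be the
closed span of the $\delta_x$, and let $\F$ be the fixed point algebra of
$\gamma$.

\begin{Claim}\label{words}
Let $w$ be a word of length $l$ and degree $d$. Either $wS^n=0$ for all
$n\geq l$, or there is an $x\in G$ such that $wS^n=\delta_xS^{n+d}$ for all
$n\geq l$.
\end{Claim}

\paragraph{Proof:} For $m\geq1$, relations (1) and (2) give
\begin{gather*}
\delta_y\cdot\delta_xS^m=\delta_{yx}S^m,\qquad
S\cdot\delta_xS^m=\delta_{\alpha(x)}S^{m+1},\\
S^*\cdot\delta_xS^m=
\begin{cases}
\delta_yS^{m-1} & \text{if } x=\alpha(y),\\
0 & \text{if } x\notin\alpha(G).
\end{cases}\tag{$*$}
\end{gather*}
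Start with $S^l$ and apply the letters of $w$ one at a time. The result is $0$
or of the form $\delta_xS^{l+d}$. Now multiply on the right by $S^{n-l}$. \qed

\begin{Lemma}\label{gauge}
If $\J$ is a $\gamma$-invariant ideal of $\Ea$ and $\J\cap\B=0$, then $\J=0$.
\end{Lemma}

\paragraph{Proof:} The quotient map $\pi:\Ea\to\Ea/\J$ is injective on $\B$.
Applied entrywise, it is therefore isometric on every matrix algebra over $\B$.

Let $a$ be a linear combination of words of degree $0$ and length at most $l$,
and put $n=l+2$. Let $W$ be the row matrix whose entries are the products
$\delta_{r_1}S\cdots\delta_{r_n}S$, with $r_1,\dots,r_n\in R$. By (3) we have
$WW^*=1$, and by (1) each entry of $W$ has the form $\delta_yS^n$. So the
entries of $W^*aW$ have the form $S^{*n}(\delta_{z^{-1}}a\delta_y)S^n$. By the
claim, they are linear combinations of elements $S^{*n}\delta_xS^n$, and these
lie in $\B$ by $(*)$. Hence
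\[
\|a\|=\|W(W^*aW)W^*\|\leq\|W^*aW\|=\|\pi(W^*aW)\|\leq\|\pi(a)\|.
\]

The expectation $E=\int_{\T}\gamma_t\,dt$ of $\Ea$ onto $\F$ fixes the words of
degree $0$ and annihilates all other words. So the elements $a$ as above are
dense in $\F$, and $\pi$ is isometric on $\F$. If $b\in\J$ is positive, then
$E(b)\in\J\cap\F=0$. Since $t\mapsto\gamma_t(b)$ is continuous and positive,
this forces $b=0$. \qed

\section{The Largest Proper Ideal}

\textbf{In this section $\alpha$ is pure.} Since $G\neq\{1\}$, we can then
choose $h\in G\setminus\alpha(G)$. Define isometries
\[
T=\delta_hS,\qquad V_n=S^nT\quad(n\geq0).
\]
Relation (2) gives $S^*T=0$.

\begin{Lemma}\label{limit}
There is a state $\varphi$ on $\Ea$ such that
\[
\|V_n^*aV_n-\varphi(a)1\|\longrightarrow0\qquad\text{for every }a\in\Ea.
\]
It vanishes on $\delta_x$ for $x\neq1$, and on all words of nonzero degree.
\end{Lemma}

We first show how the theorem follows from this.

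\begin{Thm}\label{main}
For every pure $\alpha$ on an amenable group $G$, the algebra $\Ea$ is simple.
\end{Thm}

\paragraph{Proof of the Theorem (given the lemma):} If $\varphi(a)\neq0$, then
$V_n^*aV_n$ is invertible for large $n$, so $a$ lies in no proper ideal. Thus
$\varphi$ vanishes on every proper ideal, and hence on the closed linear span
$\J$ of all proper ideals. Each automorphism permutes the proper ideals, so $\J$
is a $\gamma$-invariant ideal.

Let $j:\Cs(G)\to\B$ be the canonical surjection. By the lemma,
$\varphi\circ j=tr$. If $j(b)\in\J$, then $tr(b^*b)=\varphi(j(b)^*j(b))=0$, so
$b=0$ because $G$ is amenable. Hence $\J\cap\B=0$, and $\J=0$ by
Lemma~\ref{gauge}. \qed

\paragraph{Proof of the Lemma:} Let $w$ be a word of degree $d$. By
Claim~\ref{words}, either $V_n^*wV_n=0$ for all large $n$, or there is an
$x\in G$ such that
\[
V_n^*wV_n=T^*S^{*n}\delta_xS^{n+d}T\qquad\text{for all large }n.
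\]
There are three cases.
\begin{itemize}
\item If $x\neq1$, then by purity $x\notin\alpha^k(G)$ for some $k$, and
$S^{*k}\delta_xS^k=0$ by $(*)$. The expression is $0$ as soon as $n$ and $n+d$
are both at least $k$.
\item If $x=1$ and $d\neq0$, the expression is $T^*(S^*)^{|d|}T$ or its adjoint.
It is $0$ because $S^*T=0$.
\item If $x=1$ and $d=0$, the expression is $1$.
\end{itemize}
So the contractions $a\mapsto V_n^*aV_n$ converge pointwise on a dense subspace,
with limits in $\C1$. They therefore converge pointwise on all of $\Ea$, with
limits in $\C1$. They are positive and unital, so the limit defines a state
$\varphi$. The last assertion follows from the first two cases. \qed

\subsection{Some Consequences}

The proof of the theorem is now complete. The same state also gives pure
infiniteness, and the other simplicity theorem of \cite{hirshberg}, which
concerns $\F$.

\begin{Cor}
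Under the hypotheses of Theorem~\ref{main}, $\Ea$ is purely infinite and $\F$ is
simple.
\end{Cor}

\paragraph{Proof:} Let $0\neq a\in\Ea$. By simplicity, $\varphi(bac)\neq0$ for
some $b,c\in\Ea$. Then $V_n^*bacV_n$ is invertible for large $n$, so $b'ac'=1$
for some $b',c'\in\Ea$. Since $S$ is not unitary, $\Ea\neq\C$, so $\Ea$ is
purely infinite.

Now let $\I$ be a proper ideal of $\F$, and put $Q_n=V_nV_n^*\in\F$. We have
$V_n=\delta_{\alpha^n(h)}S^{n+1}$, so by (1) and (3) the unit is a sum of
projections of the form $\delta_yQ_n\delta_y^*$. Thus the image of $Q_n$ in
$\F/\I$ has norm $1$. Since $\|Q_naQ_n-\varphi(a)Q_n\|\to0$, it follows that
$\varphi(a)=0$ for all $a\in\I$.

We show that $\varphi(uav)=0$ for all $a\in\I$ and all words $u,v$. If the
degrees of $u$ and $v$ do not add up to $0$, this follows from the last
assertion of Lemma~\ref{limit}. Suppose that they do. Since $SV_n=V_{n+1}$ and
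$S^*V_{n+1}=V_n$, we have $\varphi(S^*cS)=\varphi(c)=\varphi(ScS^*)$ for all
$c\in\Ea$. So we may assume that $u$ and $v$ both have degree $0$, and then
$uav\in\I$. Hence $\I$ generates a proper ideal of $\Ea$, and $\I=0$. \qed

\paragraph{Example:} Let $G=\Z_2*\Z_2$, with generators $a,b$ of order two, and
let $\alpha(a)=aba$, $\alpha(b)=bab$. Here $\alpha(G)$ is not normal, and the
simplicity of $\Ea$ was left open in \cite{hirshberg}. Put $c=ab$. Every element
of $G$ is uniquely of the form $c^m$ or $c^ma$, and $\alpha(c^m)=c^{3m}$,
$\alpha(c^ma)=c^{3m+1}a$. Hence $\alpha$ is injective with image of index $3$.
Moreover, $c^m\in\alpha^n(G)$ if and only if $3^n$ divides $m$, and
$c^ma\in\alpha^n(G)$ if and only if $3^n$ divides $2m+1$. So $\alpha$ is pure
and $\Ea$ is simple, as also follows from \cite{vieira}.

\begin{Rmk}\label{sources}
Lemma~\ref{gauge} is a special case of the gauge-invariant uniqueness theorem
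(see \cite{katsura}, Theorem 6.4), and its proof is the usual one, condensed.
Lemma~\ref{limit} combines two known ideas. One is Hirshberg's observation that,
in our notation, $S^{*n}j(b)S^n\to tr(b)1$ for $b\in\Cs(G)$, which he used to
prove that $\F$ is simple; a similar limit appears in \cite{acr}, Lemma 4.7. The
other is the use of isometries such as $S^nT$ to annihilate words of nonzero
degree, which goes back to Cuntz (\cite{cuntz}); compare the nonreturning
vectors of \cite{et}. In the language of \cite{aap}, the projections $Q_n$
excise $\varphi$. Related simplicity results for the algebras of self-similar
groups are due to Nekrashevych (\cite{nek}).

The saving over \cite{hirshberg}, \cite{cv}, \cite{stammeier} and \cite{vieira}
comes from asking less of the compression. There it must nearly retain the norm
of the image of a given element under a faithful expectation, so it has to be
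adapted to that element. Here it is fixed in advance, and it annihilates many
positive elements: for instance, $\varphi(1-SS^*)=0$. This does no harm, because
the ideal $\J$ is $\gamma$-invariant by its definition, and so $\varphi$ needs
to be faithful only on $\B$.
\end{Rmk}

\end{document}
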